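# Robust and Efficient Equilibria in Shared Resource Allocation with Arbitrarily Correlated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated allocation of a shared resource without money. A *robust equilibrium* is an approximate Bayes-Nash equilibrium in which each agent's strategy also secures her high utility when all other agents collude against her. Existing constructions need values to be independent across agents. Once values are correlated, no constant fraction of the usual ideal-utility benchmark can be secured robustly.

We show that optimal robust equilibria exist for *every* joint distribution when each agent's ideal utility is conditioned on what the others know. Under independence, this is the usual benchmark. We give one distribution-agnostic mechanism in which truthful play is an approximate equilibrium and is Pareto efficient in the limit. The same strategy robustly secures a $1-\prod_j(1-\alpha_j)\ge 1-1/e$ fraction of conditional ideal utility, where the $\alpha_j$ are the fair shares. Even a fully informed planner cannot improve this factor.

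The main difficulty is that with correlated values a deviator may be impossible to identify, so every suspect must be deterred and protected at once. We resolve this with a nested family of linear programs, built on the priority rules behind Border's theorem. The result extends to matroid constraints and to multiple items with XOS valuations. Our equilibrium has the agents announce the joint distribution. If nobody knows it, we obtain a robust equilibrium with factor $1/e$.

## 1 Introduction

Several labs share a telescope, and each night a principal must assign it to one of them without charging money. Lab $i$ is entitled to a fraction $\alpha_i$ of the nights, and only the lab knows which nights matter most to it. Lin, Banerjee, Fikioris and Tardos [LBFT26] asked for mechanisms in which a single strategy serves two purposes. It should be a best response when the others are rational, and it should be safe when they are not. They constructed such a mechanism, and later work reached the best possible worst-case guarantee [Csó25, Csó26].

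These results assume that values are independent across agents. For shared resources this often fails. Astronomers see the same weather, users of a cluster face the same deadlines, and one lab may know a good deal about another's plans.

Independence is also essential to the known techniques. Under independence, the mechanism can insist that reports look independent and then guarantee each honest agent her entire equilibrium utility. A deviator is left with nothing to gain. With correlation, the utility that can be guaranteed may be $n$ times smaller than the efficient utility (Proposition 2.2). Moreover, when two agents' reports fail to show the expected correlation, either of them could be lying. Punishing both destroys robustness, and punishing neither invites lies.

We ask whether the following can nevertheless hold together, for every joint distribution.

> 1. **Equilibrium performance.** Truthful play is an equilibrium, and its outcome is Pareto efficient.
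> 2. **Robust performance.** Against arbitrary collusion, a truthful agent keeps the same fraction of her benchmark as is possible with independent values.

Our main result is that they can.

### 1.1 Overview of our Mechanism and Main Result

In each of $T$ rounds, a profile of types is drawn from an arbitrary joint distribution $\mu$. An agent's type determines her value and may carry information about the others.

The *ideal utility* of [GBI21a] is the value of an agent's favorite $\alpha_i$ fraction of the rounds. We use the *conditional ideal utility* $v_i^\star(\mu)$: in each situation that the other agents can distinguish, she takes her favorite $\alpha_i$ fraction of the rounds. This equals the ideal utility when the others know nothing about her value. It equals her proportional share when they know everything. Throughout, let
$$\lambda=1-\prod_{j=1}^n(1-\alpha_j)\ \ge\ 1-1/e .$$

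In our **Safe Priority Mechanism**, each agent announces a distribution once and then reports a type in every round. The mechanism follows an efficient rule for as long as nobody falls behind her target. After that it switches to a fallback based on random priorities. Our main result (Theorem 3.1) is as follows.

> For every joint distribution $\mu$, announcing $\mu$ and reporting truthfully is, up to error $O(\sqrt{\log T/T})$:
> - a Bayes-Nash equilibrium with a Pareto efficient outcome;
> - robust, securing agent $i$ utility $\lambda v_i^\star(\mu)$ per round whatever the others do.

The factor $\lambda$ is optimal for every vector of shares. We need no full-support, genericity or identifiability assumption on $\mu$. Knowledge of $\mu$ matters only for the equilibrium, since an agent who announces nothing has the same robust guarantee.

Section 7 treats the case where nobody knows $\mu$ and obtains a robust equilibrium with factor $1/e$. We leave open whether $\lambda$ is attainable in that case. Our results are existential, and we make no claim of computational efficiency.

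### 1.2 Overview of our Techniques

The proof has three steps.

*Priorities and conditioning run in opposite directions.* We serve the agents in a random order. Each agent takes at most an $\alpha_i$ fraction of what remains, conditionally on the types of those served *after* her. No agent can then be crowded out of her valuable rounds. Mixing over orders as in Border's theorem gives the factor $\lambda$.

*Deterrence without identification.* This rule does not make truthfulness an equilibrium. An agent served late may hide information in order to steer earlier agents away from the rounds she likes. We make such gains part of the equilibrium utilities. In order of priority, we promise each agent the most she can get while earlier promises are kept and enough is left for later agents. These promises are jointly feasible.

When the reports look wrong, we reconstruct the allocation as if the *last-served* suspect had lied. She cannot exceed her promise, by its definition. An earlier suspect cannot exceed hers either, because the earlier promises are Pareto optimal and are all being kept.

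*Forecasting the reports.* These rules depend on the distribution of the reports, which an adversary may change over time. We run them on forecasts that pass $3n$ statistical tests on every sequence of reports. The resulting loss in robustness does not depend on the number of types.

### 1.3 Related Work

The model is due to Guo, Conitzer and Reeves [GCR09]. With known independent distributions, linking the rounds yields nearly efficient equilibria [JS07, BGS19, GBI21b].

Gorokh, Banerjee and Iyer [GBI21a] introduced ideal utility and showed that half of it can be secured robustly. Fikioris, Banerjee and Tardos [FBT25] allow an agent's values to be correlated over time, with a guarantee that weakens as the correlation grows. Our starting point [LBFT26] gives an equilibrium with factor $\lambda$ whose strategies are $1/2$-robust. Competitive subsidies [LFBT26] raise the robust factor to $0.625$, or to $0.61$ together with an equilibrium.

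The strongest earlier results come from guaranteed-utility mechanisms [Saf18, CLRT24], in which each agent can secure her share of an efficient outcome. Escobar and Toikka [ET13] prove a related guarantee for independent Markov types. Csóka gives prior-free versions [Csó25, Csó26] whose distribution-sensitive "fair floor" implies the factor $1-1/e$. Lin et al. [LOFBT26] apply the approach to queues. All these constructions use independent types, and Proposition 2.2(c) shows that their defining property can be unattainable otherwise. We borrow their observation that an agent cannot gain while the others keep Pareto optimal utilities.

Designs for correlated information often assume that deviations by different agents can be told apart [FLM94, KS08]. Renault and Tomala [RT04] use approachability to punish several suspects together. Here each suspect must also keep her robust guarantee.

We use several other known ideas:

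- priority decompositions of interim allocations [Edm70, Bor91];
- cross-checked announcements of commonly known information [Mas99];
- forecasts that pass prescribed tests [Bla56, FV98, San03, VS05];
- in Section 7, the Partial Allocation mechanism [CGG13].

## 2 Preliminaries

There are $n\ge2$ agents with fair shares $\alpha_i>0$ summing to $1$, and $T\ge 2$ rounds with one item each. Agent $i$ has a finite type set $\Theta_i$ and a value function $v_i:\Theta_i\to[0,1]$. Appendix B removes finiteness.

The profiles $\theta[t]\in\Theta=\prod_i\Theta_i$ are i.i.d. from an arbitrary $\mu\in\Delta(\Theta)$. In round $t$, agent $i$ privately sees $\theta_i[t]$. Her utility $U_i[t]$ is $v_i(\theta_i[t])$ if she gets the item and $0$ otherwise. Reports are simultaneous. Deviating or colluding agents may use $\mu$, their own current types, and everything that happened in earlier rounds.

A strategy profile is an *$\varepsilon$-approximate Bayes-Nash equilibrium* if no agent can raise $\frac1T\sum_t\mathbb E[U_i[t]]$ by more than $\varepsilon$ by deviating alone.

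A *rule* is a map $x:\Theta\to\mathbb R^n_{\ge0}$ with $\sum_ix_i\le1$. For $q\in\Delta(\Theta)$, write
$$u_i(x,q)=\mathbb E_{\theta\sim q}[v_i(\theta_i)x_i(\theta)].$$
The vector $u(x,\mu)$ is *Pareto efficient* if no other rule's vector dominates it. Efficiency is thus measured against a planner who sees all types. We write $q\cdot f$ for $\mathbb E_q[f]$ and $\|\cdot\|$ for the $\ell_1$ norm.

### 2.1 Conditional Ideal Utility and Benchmarks

**Definition 2.1 (Conditional ideal utility).** For $q\in\Delta(\Theta)$, let
$$v_i^\star(q)=\max_{\rho:\Theta\to[0,1]}\ \mathbb E_q[v_i(\theta_i)\rho(\theta)]\quad\text{subject to}\quad \mathbb E_q[\rho(\theta)\mid\theta_{-i}]\le\alpha_i .$$

Linear programming duality, applied separately for each $\theta_{-i}$, gives
$$v_i^\star(q)=\min_{p:\Theta_{-i}\to[0,1]}q\cdot\psi_{i,p},\qquad \psi_{i,p}(\theta)=\alpha_ip(\theta_{-i})+\big(v_i(\theta_i)-p(\theta_{-i})\big)^+ . \tag{1}$$
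Since $0\le\psi_{i,p}\le1$, we have $|v_i^\star(q)-v_i^\star(q')|\le\|q-q'\|$.

The next proposition justifies both the factor and the benchmark.

**Proposition 2.2.**

(a) *If values are independent $\mathrm{Bernoulli}(\alpha_i)$ variables, no rule gives every agent more than $\lambda v_i^\star$.*

(b) *Let shares be equal, and fix any joint law of a value $V$ and a signal $Y$. Let $\theta_i=(V_i,Y)$, where the $V_i$ are conditionally independent copies of $V$ given $Y$. Then no rule gives every agent more than $v_i^\star$.*

(c) *Let shares be equal. In each round, let one uniformly random agent have value $1$ and the rest have value $0$. Then each agent's ideal utility and efficient utility are both $1/n$. Yet in any mechanism, some agent cannot robustly secure more than $v_i^\star=1/n^2$ per round.*

*Proof.* Part (a) is [LBFT26, Lemma 2.2]. Here $v_i^\star=\alpha_i$, and some agent has positive value with probability only $\lambda$.

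For (b), one price $p(Y)$ is optimal in (1) for all agents. Every rule satisfies $\sum_iV_ix_i\le p(Y)+\sum_i(V_i-p(Y))^+$. The right side has mean $\sum_iv_i^\star$.

For (c), fix strategies $\pi_1,\dots,\pi_n$. The coalition opposing agent $i$ can infer her value from their own values. Let each member $j$ run $\pi_j$ as though her value were agent $i$'s. Then every strategy is fed the same $\mathrm{Bernoulli}(1/n)$ sequence, so the law of play does not depend on $i$. The per-round utilities of the $n$ possible victims therefore sum to at most $1/n$. ∎

## 3 Mechanism and Proposed Strategy

Before the first round, each agent $i$ announces some $\mu_i\in\Delta(\Theta)\cup\{\bot\}$. The symbol $\bot$ means that she makes no claim, and we set $v_i^\star(\bot)=1$. The *truthful strategy* announces $\mu$ and reports $\hat\theta_i[t]=\theta_i[t]$ in every round.

Agent $i$ is a *suspect* if all the other agents announce the same distribution, which we denote by $\mu^{(i)}$. A lone deviator is always a suspect, with $\mu^{(i)}=\mu$.

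A *misreport* of agent $i$ is a map $\kappa:\Theta_i\to\Delta(\Theta_i)$. It turns $\theta$ into $\hat\theta$ by drawing $\hat\theta_i\sim\kappa(\theta_i)$ and keeping the other coordinates. We write $\kappa\nu$ for the law of $\hat\theta$ when $\theta\sim\nu$. For a suspect $i$ and a set $D$ of suspects, define
$$d_i(q)=\min_\kappa\|q-\kappa\mu^{(i)}\|,\qquad d_D(q)=\sum_{i\in D}d_i(q).$$
Thus $d_i(q)$ measures how far the report distribution $q$ is from anything that agent $i$ could cause alone.

The mechanism uses an efficient rule $x^*$ with utility vector $u^*$, fallback rules $x^{D,q}$, and distributions $P_t$ over forecasts. We construct these in Sections 4 and 5.

> **Mechanism 1: Safe Priority Mechanism**
>
> Let $B=4\sqrt{nT}+3\sqrt{T\ln T}$.
>
> 1. Collect the announcements. Let $D$ be the set of suspects, and give each suspect an account equal to $0$.
> 2. *Efficient phase.* If all agents announce the same distribution, allocate by its rule $x^*$, and track $W_j[t]=\sum_{r\le t}v_j(\hat\theta_j[r])\,x_j^*(\hat\theta[r])$. Stop after the first round $\tau$ with $W_j[\tau]<\tau u_j^*-B$ for some $j$, or at $\tau=T$. If they do not all announce the same distribution, set $\tau=0$.
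> 3. *Fallback phase.* In each round $t>\tau$:
>    - Compute $P_t$ and collect the reports.
>    - Draw $q\sim P_t$ and allocate according to $x^{D,q}(\hat\theta[t])$.
>    - Add $\mathbb E_{q\sim P_t}[d_i(q)]$ to the account of each $i\in D$.
>    - Remove from $D$ every agent whose account has reached $B$.

**Theorem 3.1.** *For every joint distribution $\mu$, Mechanism 1 has the following properties.*

1. *The truthful strategies form an $O(\sqrt{\log T/T})$-approximate Bayes-Nash equilibrium. The expected per-round utilities are within $O(\sqrt{\log T/T})$ of a Pareto efficient vector $u^*$ with $u_i^*\ge\lambda v_i^\star(\mu)$ for all $i$.*

2. *If agent $i$ announces $\mu_i$ and reports her types truthfully, then however the others behave,*
$$\frac1T\sum_{t=1}^T\mathbb E[U_i[t]]\ \ge\ \lambda\min\{v_i^\star(\mu),v_i^\star(\mu_i)\}-O\Big(n\sqrt{\tfrac{n+\log T}{T}}\Big).$$
*In particular, announcing either $\mu$ or $\bot$ secures $\lambda v_i^\star(\mu)$ up to this error.*

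*The constants in part 1 depend on the instance but not on $T$. The constant in part 2 is absolute.*

A principal who knows $\mu$ can fill in the announcements herself, and the agents then only report their types.

For an infinite horizon, run the mechanism on successive blocks of lengths $2,3,4,\dots$. The theorem applies to each block conditionally on the past. Truthfulness is then an exact equilibrium for the $\liminf$ of expected average utility, and all error terms vanish.

## 4 Safe Allocation Rules

### 4.1 Achieving the Optimal Factor

We first write the optimal interim allocation of [LBFT26] as a mixture of priority orders.

**Lemma 4.1.** *There is a random order of the agents such that $\mathbb E\big[\prod_{j\text{ before }i}(1-\alpha_j)\big]=\lambda$ for every $i$.*

*Proof.* The function $f(I)=1-\prod_{j\in I}(1-\alpha_j)$ is submodular. Write $\alpha(I)=\sum_{j\in I}\alpha_j$. Adding an agent $k$ to $I$ raises $f$ by $\alpha_k\prod_{j\in I}(1-\alpha_j)$. Summing these increments shows that $f(I)\ge\alpha(I)\prod_{j\in I}(1-\alpha_j)$.

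Hence $f(I)/\alpha(I)$ does not increase as $I$ grows. This gives $\lambda\alpha(I)\le f(I)$, with equality for $I=[n]$. So $(\lambda\alpha_i)_i$ lies in the base polytope of $f$. The vertices of this polytope are the vectors $\big(\alpha_i\prod_{j\text{ before }i}(1-\alpha_j)\big)_i$, one for each order [Edm70]. ∎

Fix an order and relabel the agents so that it is $1,2,\dots,n$. Let $s_k=\prod_{j\le k}(1-\alpha_j)$, with $s_0=1$.

**Definition 4.2 (Safe partial rule).** A *partial rule* for the first $k$ agents is a map $z:\Theta\to\mathbb R^k_{\ge0}$ with $\sum_{j\le k}z_j\le1$. It is *$k$-safe for $q$* if
$$\mathbb E_q\Big[1-\sum_{j\le k}z_j(\theta)\ \Big|\ \theta_{>k}\Big]\ge s_k\quad\text{almost surely.}$$

Safety constrains only what the first $k$ agents take in total. They may divide that total in any way.

**Lemma 4.3.** *Every $(k-1)$-safe partial rule for $q$ can be extended by a coordinate $z_k$ to a $k$-safe one with $u_k(z,q)\ge s_{k-1}v_k^\star(q)$.*

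*Proof.* Let $\rho$ attain $v_k^\star(q)$, and put $\bar\rho=\mathbb E_q[\rho\mid\theta_{\ge k}]$. Then $\mathbb E_q[v_k\bar\rho]=v_k^\star(q)$. Since $\theta_{>k}$ is a function of $\theta_{-k}$, we also have $\mathbb E_q[\bar\rho\mid\theta_{>k}]\le\alpha_k$.

Let $r=1-\sum_{j<k}z_j$ and set $z_k=\bar\rho\,r$. By hypothesis, $\mathbb E_q[r\mid\theta_{\ge k}]\ge s_{k-1}$. Conditioning on $\theta_{\ge k}$ first, we get
$$u_k(z,q)\ge s_{k-1}\mathbb E_q[v_k\bar\rho]\qquad\text{and}\qquad \mathbb E_q[(1-\bar\rho)r\mid\theta_{>k}]\ge s_{k-1}(1-\alpha_k).\qquad∎$$

Applying Lemma 4.3 for $k=1,\dots,n$ and averaging over the order gives every agent at least $\lambda v_i^\star(q)$.

### 4.2 Promised Utilities

For a distribution $\mu$ and the fixed order, define $h^k(\mu)\in\mathbb R^k$ recursively, starting from the empty vector. Consider the utility vectors of all $k$-safe partial rules for $\mu$ that give each $j<k$ at least $h_j^{k-1}(\mu)$. They form a polytope, which is nonempty by Lemma 4.3. Let $h^k(\mu)$ be a point of this polytope that maximizes the $k$-th coordinate and, subject to that, the sum of the coordinates.

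The construction and Lemma 4.3 give three properties.

- **(H1)** For $j\le k\le n$, we have $s_{j-1}v_j^\star(\mu)\le h_j^k(\mu)\le h_j^n(\mu)$.
- **(H2)** A $k$-safe partial rule that gives each $j<k$ at least $h_j^{k-1}(\mu)$ gives agent $k$ at most $h_k^k(\mu)$.
- **(H3)** The vector $h^k(\mu)$ is Pareto optimal among the utility vectors of $k$-safe partial rules.

Let $\bar h(\mu)$ be the average of $h^n(\mu)$ over the random order of Lemma 4.1, with the agents' original labels restored. It is the utility vector of a rule, and $\bar h_i(\mu)\ge\lambda v_i^\star(\mu)$ by (H1).

Let $x^*$ maximize $\sum_iu_i(x,\mu)$ subject to $u(x,\mu)\ge\bar h(\mu)$, and put $u^*=u(x^*,\mu)$. Adding $1$ to the optimal multipliers of these constraints gives weights $w_j\ge1$ such that
$$\sum_jw_ju_j(x,\mu)\le\sum_jw_ju_j^*\quad\text{for every rule }x. \tag{2}$$
In particular, $u^*$ is Pareto efficient.

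### 4.3 Deterring Every Suspect at Once

When suspect $i$ uses the misreport $\kappa$ against a rule $x$, her true utility is
$$\tilde u_i(x,\kappa)=\mathbb E[v_i(\theta_i)\,x_i(\hat\theta)],\qquad\theta\sim\mu^{(i)}.$$
This is linear in $x$ and in $\kappa$. The next lemma is the main step of the proof.

**Lemma 4.4.** *For every set $D$ of suspects and every $q\in\Delta(\Theta)$, there is a rule $x=x^{D,q}$ with the following properties.*

(a) *For every agent $j$,*
$$u_j(x,q)\ge\lambda\min\{v_j^\star(q),v_j^\star(\mu_j)\}-2d_D(q).$$

(b) *For every $i\in D$ and every misreport $\kappa$ of agent $i$,*
$$\tilde u_i(x,\kappa)\le\bar h_i(\mu^{(i)})+L_i\big(\|\kappa\mu^{(i)}-q\|+d_D(q)\big).$$

*The constant $L_i\ge 1$ depends on $\mu^{(i)}$, but not on $D$, $q$, $\kappa$ or agent $i$'s own announcement.*

*Proof.* We construct a rule for each order, with $s_{j-1}$ in place of $\lambda$ and $h^n$ in place of $\bar h$. Averaging over the order then proves the lemma.

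If $D=\emptyset$, apply Lemma 4.3 to $q$ for $k=1,\dots,n$. Otherwise, let $\ell$ be the last member of $D$ in the order, and let $\nu=\mu^{(\ell)}$. Choose a misreport $\kappa'$ of agent $\ell$ such that $q'=\kappa'\nu$ satisfies $\|q-q'\|=d_\ell(q)$.

*Construction.* Let $z$ be an $(\ell-1)$-safe partial rule for $\nu$ with utility vector $h^{\ell-1}(\nu)$. Draw $\theta\sim\nu$ and apply $\kappa'$ to get $\hat\theta$. For $j<\ell$, define
$$x_j(\hat\theta)=\mathbb E[z_j(\theta)\mid\hat\theta],$$
with value $0$ off the support of $q'$. Since $\hat\theta_j=\theta_j$ for $j<\ell$,
$$u_j(x,q')=h_j^{\ell-1}(\nu)\qquad(j<\ell). \tag{3}$$

Given $\theta_{\ge\ell}$, the report $\hat\theta_\ell$ is independent of $\theta_{<\ell}$. So the safety of $z$ gives
$$\mathbb E\Big[1-\sum_{j<\ell}z_j(\theta)\ \Big|\ \theta_{\ge\ell},\hat\theta_\ell\Big]\ge s_{\ell-1}.$$
Taking the conditional expectation given $\hat\theta_{\ge\ell}$ shows that $(x_j)_{j<\ell}$ is $(\ell-1)$-safe for $q'$. Now add agents $\ell,\dots,n$ by applying Lemma 4.3 to $q'$. We obtain
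$$u_j(x,q')\ge s_{j-1}v_j^\star(q')\quad(j\ge\ell),\qquad (x_j)_{j\le k}\text{ is $k$-safe for }q'\quad(k\ge\ell-1). \tag{4}$$

*Proof of (a).* Every $j<\ell$ announced $\mu_j=\nu$. By (3) and (H1), she gets at least $s_{j-1}v_j^\star(\mu_j)$ under $q'$. The remaining agents are covered by (4). Replacing $q'$ by $q$ changes each of $u_j$ and $v_j^\star$ by at most $d_\ell(q)$.

*Proof of (b).* Fix $i\in D$ and $\kappa$, and within this proof write $\mu=\mu^{(i)}$. Put
$$\varepsilon=\|\kappa\mu-q'\|\le\|\kappa\mu-q\|+d_D(q).$$
Let $k=\ell$ if $i=\ell$, and let $k=\ell-1$ otherwise. In both cases $i\le k$.

Draw $\theta\sim\mu$ and apply $\kappa$ to get $\hat\theta$. The deviation induces a partial rule on true types,
$$y_j(\theta)=\mathbb E[x_j(\hat\theta)\mid\theta]\qquad(j\le k),$$
and $u_i(y,\mu)=\tilde u_i(x,\kappa)$. We show that $y$ nearly keeps the other promises and is nearly safe.

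First, let $j\le k$ with $j\ne i$. Then $j<\ell$. As $j$ differs from both $i$ and $\ell$, we have $\mu=\mu_j=\nu$. Agent $j$'s report equals her type, so (3) gives
$$u_j(y,\mu)=u_j(x,\kappa\mu)\ge h_j^{\ell-1}(\mu)-\varepsilon. \tag{5}$$

Second, $\hat\theta_{>k}=\theta_{>k}$ because $i\le k$. So for every value $\xi$ of $\theta_{>k}$,
$$\mathbb E_\mu\Big[\mathbf 1\{\theta_{>k}=\xi\}\Big(1-s_k-\sum_{j\le k}y_j\Big)\Big]=\mathbb E_{\kappa\mu}\Big[\mathbf 1\{\hat\theta_{>k}=\xi\}\Big(1-s_k-\sum_{j\le k}x_j\Big)\Big]\ge-\varepsilon. \tag{6}$$
The inequality holds because the integrand lies in $[-1,1]$ and, by (4), has nonnegative mean under $q'$.

Consider the linear program that maximizes $u_i(y,\mu)$ over all partial rules $y$ for the first $k$ agents, subject to the lower bounds on $y$ in (5) and (6). At $\varepsilon=0$, these constraints say that $y$ is $k$-safe for $\mu$ and gives each $j\le k$, $j\ne i$, at least $h_j^{\ell-1}(\mu)$. This program is feasible and has value $h_i^k(\mu)$. That follows from (H2) if $i=\ell$, and from (H3) if $i<\ell$.

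Let $L$ be the sum of its optimal dual multipliers for (5) and (6). By weak duality, relaxing these constraints by $\varepsilon$ raises the value by at most $L\varepsilon$. Hence
$$\tilde u_i(x,\kappa)\le h_i^k(\mu)+L\varepsilon\le h_i^n(\mu)+L\varepsilon.$$
For given $\mu$ and $i$, there is one such program for each order and each $\ell$. Take $L_i$ to be the maximum of $1$ and their constants. ∎

## 5 Robustness

### 5.1 Forecasting the Reports

A *test* assigns a function $f^q:\Theta\to[-1,1]$ to each forecast $q\in\Delta(\Theta)$. It may change from round to round as a function of the past, and it need not be continuous in $q$. The following lemma is a standard form of Blackwell's argument [Bla56, San03, VS05].

**Lemma 5.1.** *Given $N$ tests, one can choose finitely supported distributions $P_t$ over forecasts, each depending only on the past, with the following property. For every sequence of at most $T$ report profiles and every test $f$,*
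$$\Big|\sum_t\mathbb E_{q\sim P_t}\big[f_t^q(\hat\theta[t])-q\cdot f_t^q\big]\Big|\le\sqrt{(4N+1)T}.$$

*Proof.* Let $Z\in\mathbb R^N$ be the vector of these sums before round $t$. Define $g^q\in\mathbb R^\Theta$ by
$$g^q(\theta)=\sum_fZ_f\big(f_t^q(\theta)-q\cdot f_t^q\big).$$
Then $q\cdot g^q=0$ for all $q$.

Suppose the convex hull of the vectors $g^q$ were disjoint from $(-\infty,\frac12]^\Theta$. A separating hyperplane would then give a probability vector $\pi$ with $\pi\cdot g^q\ge\frac12$ for all $q$. This fails at $q=\pi$. So some finite mixture $P_t$ satisfies $\mathbb E_{q\sim P_t}[g^q(\theta)]\le\frac12$ for every $\theta$.

With this choice, the increment of $Z$ has inner product at most $\frac12$ with $Z$, and its coordinates lie in $[-2,2]$. Thus $\|Z\|_2^2$ grows by at most $1+4N$ per round. ∎

The fallback phase uses three tests per agent, defined from the current set $D$.

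**Utility test.** If $v_j^\star(q)\le v_j^\star(\mu_j)$, let $\psi_j^q=\psi_{j,p}$, where $p$ is optimal in (1) for $q$. Otherwise, let $\psi_j^q$ be the constant $v_j^\star(\mu_j)$. Set $a_j^q=v_jx_j^{D,q}-\lambda\psi_j^q$. Lemma 4.4(a) gives
$$q\cdot a_j^q\ge-2d_D(q). \tag{7}$$

**Consistency test.** For $i\in D$, choose $b_i^q\in[-1,1]^\Theta$ such that
$$(q-\kappa\mu^{(i)})\cdot b_i^q\ge d_i(q)\quad\text{for all }\kappa. \tag{8}$$

**Incentive test.** For $i\in D$, choose $c_i^q\in[-1,1]^\Theta$ such that
$$\tilde u_i(x^{D,q},\kappa)\le\bar h_i(\mu^{(i)})+L_i\big((\kappa\mu^{(i)}-q)\cdot c_i^q+d_D(q)\big)\quad\text{for all }\kappa. \tag{9}$$

To see that $b_i^q$ and $c_i^q$ exist, write the $\ell_1$ norm as a maximum over $[-1,1]^\Theta$. Do this in the definition of $d_i$ and in Lemma 4.4(b), respectively. The resulting expressions are affine in $\kappa$ and in the test vector, so the minimax theorem applies. For $i\notin D$, both tests are zero.

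The mechanism chooses $P_t$ by Lemma 5.1 with $N=3n$. Every test then has cumulative error at most $4\sqrt{nT}$. Also, $d_i\le 2$, so no account exceeds $B+2$. Hence on every path,
$$\sum_{t>\tau}\mathbb E_{q\sim P_t}[d_D(q)]\le n(B+2). \tag{10}$$

### 5.2 Proof of the Robust Guarantee

*Proof of Theorem 3.1, part 2.* Let agent $i$ report truthfully, and put $\gamma=\min\{v_i^\star(\mu),v_i^\star(\mu_i)\}$.

If the efficient phase takes place, it is run for the distribution $\mu_i$, so $u_i^*\ge\lambda\gamma$. The stopping rule gives $W_i[\tau]\ge\tau u_i^*-B-1$. Her expected utility in this phase is therefore at least $\lambda\gamma\,\mathbb E[\tau]-B-1$.

Her expected utility in the fallback phase is
$$\mathbb E\sum_{t>\tau}\mathbb E_{q\sim P_t}\big[a_i^q(\hat\theta[t])+\lambda\psi_i^q(\hat\theta[t])\big].$$
By Lemma 5.1, (7) and (10), the terms involving $a_i^q$ sum to at least $-4\sqrt{nT}-2n(B+2)$ on every path.

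We claim that for each $q$, the mean of $\psi_i^q(\hat\theta[t])$ given the past is at least $\gamma$. This is clear when $\psi_i^q$ is the constant $v_i^\star(\mu_i)$. Otherwise, condition also on the others' current types and reports. The price $p(\hat\theta_{-i}[t])$ is then a fixed number, and $\theta_i[t]$ has law $\mu(\cdot\mid\theta_{-i}[t])$. The conditional mean is thus at least
$$\min_{r\in[0,1]}\Big(\alpha_ir+\mathbb E_\mu\big[(v_i-r)^+\mid\theta_{-i}=\theta_{-i}[t]\big]\Big).$$
By (1), this averages to $v_i^\star(\mu)$, which proves the claim.

The event $\{t>\tau\}$, the set $D$ and the distribution $P_t$ are all determined by the past. Summing over both phases gives
$$\sum_t\mathbb E[U_i[t]]\ge\lambda\gamma T-(B+1)-4\sqrt{nT}-2n(B+2).\qquad∎$$

**Remark 5.2.** For an agent who announces $\bot$, this proof does not use the i.i.d. assumption. For an arbitrary type process she secures $\lambda\sum_t\mathbb E[v_i^\star(\mu[t])]$ up to the same error, where $\mu[t]$ is the law of $\theta[t]$ given the past.

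## 6 Equilibrium and Efficiency

*Proof of Theorem 3.1, part 1.* Suppose first that everyone is truthful. Then $W_j[t]$ is a sum of i.i.d. variables in $[0,1]$ with mean $u_j^*$. Hoeffding's inequality and a union bound give
$$\Pr(\tau<T)\le nTe^{-2B^2/T}\le nT^{-17}.$$
By Wald's identity, agent $j$'s expected total utility is at least $u_j^*\,\mathbb E[\tau]\ge Tu_j^*-n$.

Now let agent $i$ use any strategy while the others are truthful. Condition on her announcement; our bounds will not depend on it. She is a suspect, with $\mu^{(i)}=\mu$. Given the past, her report in round $t$ comes from some misreport $\kappa_t$, so $\hat\theta[t]$ has conditional law $\kappa_t\mu$. We bound her utility in three kinds of rounds.

*The efficient phase.* Composing $x^*$ with $\kappa_t$ gives a rule on true types. By (2),
$$\sum_jw_j\,\mathbb E\Big[\sum_{t\le\tau}U_j[t]-\tau u_j^*\Big]\le0.$$
For $j\ne i$, the expectation equals $\mathbb E[W_j[\tau]-\tau u_j^*]$, which is at least $-(B+1)$. Hence
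$$\mathbb E\sum_{t\le\tau}U_i[t]\le u_i^*\,\mathbb E[\tau]+(B+1)\sum_jw_j. \tag{11}$$
This holds trivially if she announces something other than $\mu$, since then $\tau=0$.

*Fallback rounds with $i\in D$.* Her expected utility given the past is $\mathbb E_{q\sim P_t}[\tilde u_i(x^{D,q},\kappa_t)]$, which we bound by (9). The term $(\kappa_t\mu-q)\cdot c_i^q$ is the conditional mean of $c_i^q(\hat\theta[t])-q\cdot c_i^q$. By Lemma 5.1, its expected sum over these rounds is at most $4\sqrt{nT}$. Using (10) and $\bar h_i(\mu)\le u_i^*$, these rounds contribute at most
$$u_i^*\,\mathbb E[T-\tau]+L_i\big(4\sqrt{nT}+n(B+2)\big). \tag{12}$$

*Fallback rounds with $i\notin D$.* While $i\in D$, inequality (8) gives
$$d_i(q)\le\big(q\cdot b_i^q-b_i^q(\hat\theta[t])\big)+\big(b_i^q(\hat\theta[t])-\kappa_t\mu\cdot b_i^q\big).$$
Average over $P_t$ and sum over the rounds. The first terms total at most $4\sqrt{nT}$ by Lemma 5.1. The second terms are martingale differences in $[-2,2]$.

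Agent $i$ can therefore leave $D$ only if this martingale ends at $3\sqrt{T\ln T}$ or more. By Azuma's inequality, this has probability at most $T^{-9/8}$. So these rounds contribute at most $1$ in expectation.

Adding this to (11) and (12), every strategy gives agent $i$ expected total utility at most $Tu_i^*+O(\sqrt{T\log T})$. Truthfulness gives her at least $Tu_i^*-n$. ∎

## 7 Robust Equilibria without a Common Prior

We now drop the announcements, so that neither the mechanism nor the strategies depend on $\mu$. We do not aim for efficiency here. Already for two agents with linear utilities, strategyproof and efficient rules are dictatorial [Sch97].

**Theorem 7.1.** *There is a mechanism in which agents only report types, with the following properties for every $\mu$ such that $\mathbb E_\mu[v_j]>0$ for all $j$. Truthful reporting is an $o(1)$-approximate Bayes-Nash equilibrium. However the others behave, it gives agent $i$ expected per-round utility at least $\lambda_iv_i^\star(\mu)-o(1)$, where*
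$$\lambda_i=(1-\alpha_i)^{(1-\alpha_i)/\alpha_i}\ge1/e .$$

*Proof.* We run the Partial Allocation rule of Cole, Gkatzelis and Goel [CGG13] on calibrated forecasts.

*The rule.* For $q$ with $\mathbb E_q[v_j]>0$ for all $j$, define
$$\Phi(q)=\max_x\sum_j\alpha_j\ln u_j(x,q),\qquad\Phi_{-i}(q)=\max_x\sum_{j\ne i}\alpha_j\ln u_j(x,q).$$
By the first-order conditions, a maximizer gives each agent $j$ in the sum at least $\alpha_j\mathbb E_q[v_j]$. So both functions are locally Lipschitz. Averaging over $\theta_i$ shows that the second maximum is attained by a function of $\theta_{-i}$. Hence $\Phi_{-i}$ depends only on the marginal of $\theta_{-i}$, and it is locally Lipschitz in that marginal.

Let $y^q$ attain $\Phi(q)$. Set $x_i^q=\beta_i(q)\,y_i^q$, where
$$\alpha_i\ln\beta_i(q)=\sum_{j\ne i}\alpha_j\ln u_j(y^q,q)-\Phi_{-i}(q)\le0 .$$
Then $u_i(x^q,q)=\varphi_i(q)$, where $\varphi_i(q)=\exp\big((\Phi(q)-\Phi_{-i}(q))/\alpha_i\big)$.

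*Utility.* Let $\rho$ attain $v_i^\star(q)$, and let $z(\theta_{-i})$ attain $\Phi_{-i}(q)$. Give $\rho$ to agent $i$ and $(1-\rho)z$ to the others. Each other agent keeps at least a $1-\alpha_i$ fraction of her utility. Thus
$$\Phi(q)\ge\alpha_i\ln v_i^\star(q)+\Phi_{-i}(q)+(1-\alpha_i)\ln(1-\alpha_i),$$
which says that $\varphi_i(q)\ge\lambda_iv_i^\star(q)$.

*Incentives.* Let $\kappa$ be a misreport of agent $i$ under the true distribution $\mu$, and suppose that $\varepsilon=\|\kappa\mu-q\|$ is small. Composing $y^q$ with $\kappa$ gives a rule under $\mu$ in which each $j\ne i$ gets at least $u_j(y^q,q)-\varepsilon$. These utilities are bounded away from $0$, so
$$\alpha_i\ln\tilde u_i(y^q,\kappa)+\sum_{j\ne i}\alpha_j\ln u_j(y^q,q)\le\Phi(\mu)+O(\varepsilon).$$
The marginals of $q$ and $\mu$ on $\theta_{-i}$ are within $\varepsilon$ of each other, so $\Phi_{-i}(q)\ge\Phi_{-i}(\mu)-O(\varepsilon)$. Combining the two bounds gives
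$$\tilde u_i(x^q,\kappa)\le\varphi_i(\mu)+O(\|\kappa\mu-q\|). \tag{13}$$
The Lipschitz property also gives
$$u_i(x^q,\mu)\ge\varphi_i(\mu)-O(\|\mu-q\|). \tag{14}$$
Utilities lie in $[0,1]$, so both bounds extend to all distances after enlarging the constants.

*The mechanism.* Choose a set $G$ of $O(\log T)$ full-support distributions such that every $q$ is within $\eta=o(1)$ of some $[q]\in G$. In each round, draw $q\sim P_t$ and allocate by $x^{[q]}$. Here $P_t$ comes from Lemma 5.1 with the following $N=n+|G||\Theta|$ tests:

- for each $j$, the test $v_jx_j^{[q]}-\lambda_j\psi_{j,p}$, where $p$ is optimal in (1) for $[q]$;
- for each $g\in G$ and $\theta\in\Theta$, the test $\mathbf 1\{[q]=g,\ \hat\theta=\theta\}$.

Tests of the first kind have mean at least $-\eta$ under $q$. The argument of Section 5.2 then proves robustness.

For the equilibrium, let agent $i$ play any strategy while the others are truthful. Define $m_g$ and $\kappa_g$ by
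$$m_g=\frac1T\,\mathbb E\sum_tP_t([q]=g),\qquad m_g\kappa_g=\frac1T\,\mathbb E\sum_tP_t([q]=g)\,\kappa_t .$$
By linearity, her per-round utility is $\sum_gm_g\tilde u_i(x^g,\kappa_g)$. Taking expectations in the tests of the second kind gives
$$\sum_gm_g\|\kappa_g\mu-g\|\le\eta+|G||\Theta|\sqrt{(4N+1)/T}=o(1).$$
By (13), every strategy earns at most $\varphi_i(\mu)+o(1)$. For the truthful strategy each $\kappa_g$ is the identity, so by (14) it earns at least $\varphi_i(\mu)-o(1)$. ∎

## Appendix A. Multiple Items and Matroid Constraints

**Theorem A.1.** *Theorem 3.1 also holds in the following settings.*

(a) *There are several items per round. Each type specifies an XOS valuation, that is, a maximum of nonnegative additive functions, with values in $[0,1]$. The benchmark $v_i^\star$ is the largest expected value of a random bundle $R$ such that $\Pr(g\in R\mid\theta_{-i})\le\alpha_i$ for every item $g$. The factor is $\lambda$.*

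(b) *The agents served in a round must form an independent set of a matroid, and $\alpha$ is any point of the matroid polytope. The factor is $1-1/e$.*

*Proof.* A partial rule now maps $\theta$ to a distribution over *records* of what happened to the first $k$ agents. Safety will mean that the law of the record given $\theta_{>k}$ lies in a fixed polytope. This is a system of linear constraints, and it is preserved when the conditioning is coarsened.

Sections 4.2 to 6 then apply, with conditional laws of records in place of conditional expectations. It remains to define safety and to supply Lemma 4.3 and the dual formula (1).

(a) The record lists the disjoint bundles of the first $k$ agents. A partial rule is safe if, given $\theta_{>k}$, each item is still free with probability at least $s_k$.

To add agent $k$, draw her optimal bundle $R$ from its conditional law given $\theta_{\ge k}$, using fresh randomness. Give her the free part of $R$. Given $(\theta_{\ge k},R)$, each item is free with probability at least $s_{k-1}$. The additive function that attains her value for $R$ then shows that she gets at least $s_{k-1}v_k^\star$. Safety follows item by item, as in Lemma 4.3.

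In (1), use prices $p_g(\theta_{-i})\ge0$ and
$$\psi_{i,p}=\alpha_i\sum_gp_g+\max_S\Big(v_i(\theta_i,S)-\sum_{g\in S}p_g\Big).$$
Comparing with $p=0$ shows that optimal prices can be taken to satisfy $\alpha_i\sum_gp_g\le1$. So $\psi_{i,p}\in[0,2]$. We halve the utility tests, which changes only absolute constants.

(b) Suppose the elements of the matroid arrive in uniformly random order, and each element $i$ is active independently with probability $\alpha_i$. Lee and Singla [LS18] prove that some online algorithm selects an independent set of active elements containing each $i$ with probability at least $(1-1/e)\alpha_i$.

Use the uniformly random order in place of Lemma 4.1. For a fixed order, the record lists the first $k$ activity bits and decisions. A partial rule is safe if its record is independent of $\theta_{>k}$ and has the same law as in the algorithm.

To add agent $k$, take an optimal $\rho$ with $\mathbb E[\rho\mid\theta_{-k}]=\alpha_k$. Declare her active with probability $\mathbb E[\rho\mid\theta_{\ge k}]$. Then draw the decision from the algorithm's conditional law given the record and this bit.

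The old record is independent of $\theta_{\ge k}$ and the bit, and the bit is $\mathrm{Bernoulli}(\alpha_k)$ given $\theta_{>k}$. So the new partial rule is safe. Agent $k$'s utility is $v_k^\star$ times the probability that the algorithm selects her, given this order and that she is active. This probability replaces $s_{k-1}$, and its average over orders is at least $1-1/e$. Formula (1) is unchanged. ∎

## Appendix B. General Value Distributions

**Theorem B.1.** *If the $\Theta_i$ are standard Borel spaces and the $v_i$ are measurable, then Theorem 3.1 holds with error $o(1)$ in part 1.*

*Proof.* Rules, safe partial rules and the feasible $\rho$ of Definition 2.1 form weak\* compact sets in $L^\infty(\mu)$. So $h^k$, $\bar h$ and a Pareto efficient $u^*\ge\bar h$ are defined as before. The efficient phase uses exact reports.

For each $T$, partition each $\Theta_i$ into finitely many cells on which $v_i$ varies by at most $1/T$. Choose these partitions to be successively finer and to generate the $\sigma$-algebra. The fallback phase treats cells as reports and rounds values down. Misreports map true types to cells. The construction in Lemma 4.4, its part (a) and Section 5.2 go through with an extra loss of $O(1/T)$ per round. This proves robustness. Two uses of polyhedrality remain.

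*Lemma 4.4(b).* The induced partial rule $y$ satisfies (5) up to a further $1/T$. It satisfies (6) with any union of cells in place of $\{\xi\}$. We claim that for every $\delta>0$, if $T$ is large enough and $\varepsilon$ is small enough, then every such $y$ has $u_i(y,\mu)\le h_i^k(\mu)+\delta$.

If not, take a weak\* limit point of counterexamples with $T\to\infty$ and $\varepsilon\to0$. It satisfies (5) with $\varepsilon=0$. It satisfies (6) with $\varepsilon=0$ on a generating algebra of events, so it is $k$-safe. This contradicts (H2) or (H3).

Hence Lemma 4.4(b) holds with $L_i=T^{1/4}$ and an additive $o(1)$. Choose $c_i^q$ to minimize the largest violation of (9). That violation is then $o(1)$, and the error in (12) is $o(T)$.

*Inequality (11).* If $\mathbb E[\tau]<T^{3/4}$, the efficient phase contributes $o(T)$. Otherwise, average the rules induced on true types over the rounds of this phase. The result is a rule that gives each agent $j$ utility $\mathbb E[\sum_{t\le\tau}U_j[t]]/\mathbb E[\tau]$.

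For $j\ne i$, this is at least $u_j^*-(B+1)T^{-3/4}=u_j^*-o(1)$. The set of utility vectors is compact and $u^*$ is Pareto efficient. So this rule gives agent $i$ at most $u_i^*+o(1)$. The rest of Section 6 is unchanged. ∎
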